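\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The scale-inhomogeneous DGFF with a general profile]{Extremes of the 2d scale-inhomogeneous discrete Gaussian free field: General variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

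\begin{abstract}
We study the maximum of the scale-inhomogeneous discrete Gaussian free field in a box of side $N$. The variance profile may be any function of bounded variation that does not tend to zero at the end of its support. We compare the whole right tail of the maximum with the solution of a one-dimensional F-KPP equation, and show that the left tail is doubly exponential. In particular, the centred maximum is tight. We compute the term of order $(\log N)^{1/3}$ of the centring for all such profiles. For all step profiles, and for smooth decreasing ones, we obtain the centring up to a bounded error. This proves two conjectures of Fels. The proofs combine Gaussian comparison with a weighted second moment method.
\end{abstract}
\maketitle

\section{Introduction}
The maximum of a log-correlated Gaussian field depends on how the variance is distributed over the scales. This is well understood for branching Brownian motion (BBM) and the branching random walk (BRW). There, a time-dependent variance changes the leading order of the maximum and can turn the logarithmic correction into a power. Arguin and Ouimet \cite{AO} introduced a non-hierarchical counterpart, the scale-inhomogeneous two-dimensional discrete Gaussian free field (DGFF), and found the leading order of its maximum. Fels \cite{Fels} obtained the logarithmic correction, tail estimates and tightness for a class of step profiles. He also conjectured the correction for the remaining step profiles and for decreasing profiles. In this paper we prove tail estimates and tightness for profiles of bounded variation by a single argument, and then compute the correction.

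\subsection{The 2d discrete Gaussian free field}
Let $V_N=\{0,\dots,N\}^2$ and $V_N^o=\{1,\dots,N-1\}^2$. We write $\|\cdot\|$ for the maximum norm and $d(v)$ for the distance from $v$ to $\mathbb Z^2\setminus V_N^o$. For $U\subset\mathbb Z^2$, let $G_U(v,w)$ be $\pi/2$ times the expected number of visits to $w$ of a simple random walk from $v$ before it leaves $U$. The DGFF $\{\phi_v\}$ is the centred Gaussian field with covariance $G_{V_N^o}$. Throughout,
\[
n=\log N.
\]

\subsection{The 2d scale-inhomogeneous discrete Gaussian free field}
For $v\in V_N^o$ and $s\in[0,1)$, set
\[
[v]_s=\{w\in V_N^o:\|w-v\|<r_s\},\qquad \phi_v(s)=\E\left[\phi_v\mid \phi_w,\ w\notin[v]_s\right],
\]
where $r_0=N$ and $r_s=\frac12N^{1-s}$ for $s>0$.

\begin{definition}\label{def:psi}
Let $\sigma:[0,1)\to[0,\infty)$ be right-continuous, of bounded variation and not identically zero. Put $\lambda_*=\sup\{s:\sigma(s)>0\}$. We call $\sigma$ an \emph{admissible profile} if $\sigma(\lambda_*-)>0$. Let $\nu$ be the signed measure with $\nu([0,s])=\sigma(s)$. The scale-inhomogeneous DGFF is
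\begin{equation}\label{eq:psi}
\psi_v=\int_{[0,1)}\big(\phi_v-\phi_v(s)\big)\,\nu(\dd s),\qquad v\in V_N^o,
\end{equation}
with $\psi_v=0$ on $V_N\setminus V_N^o$. Its maximum is $\psi_N^*=\max_{v\in V_N}\psi_v$.
\end{definition}

Formula \eqref{eq:psi} is $\int_0^1\sigma(s)\,\dd\phi_v(s)$ integrated by parts. If $\sigma=\sigma_i$ on $[\lambda_{i-1},\lambda_i)$, it reads $\psi_v=\sum_i\sigma_i(\phi_v(\lambda_i)-\phi_v(\lambda_{i-1}))$ with $\phi_v(1)=\phi_v$. This is the field of \cite{AO,Fels}, up to rounding conventions for the boxes. Every non-zero step profile is admissible, even if some $\sigma_i$ vanish.

\section{Main results}
Let $\I(s)=\int_0^s\sigma^2$ and let $\hat\I$ be its concave hull. The effective profile $\bs$ is the non-increasing right-continuous function with $\hat\I(s)=\int_0^s\bs^2$. Note that $\bs(0)^2=\sup_{s>0}\I(s)/s$. Set
\[
A(t)=n\I(t/n),\qquad A(t,t')=A(t')-A(t),\qquad n_*=\lambda_*n,
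\]
where $A$ is extended by constants outside $[0,n]$.

Consider a binary BBM with branching rate $2$, in which a displacement over $[t,t']$ has variance $A(t,t')$. Start it at time $t$ with one particle at $0$, and let $u_t(x)$ be the probability that some particle is above $x$ at time $n$. By McKean's representation \cite{McK}, $u$ solves the F-KPP equation
\begin{equation}\label{eq:kpp}
-\partial_tu=\tfrac12\dot A(t)\,\partial_x^2u+2u(1-u),\qquad u_n=\one_{(-\infty,0)}.
\end{equation}
For $t<n_*$, define $m(t)$ by $u_t(m(t))=1/2$. Our centring is $m_N=m(0)$. Constants $c,C>0$ depend only on $\sigma$ unless stated otherwise, and $N$ is always large.

\begin{thm}\label{thm:main}
Let $\sigma$ be admissible.
\begin{enumerate}
\item[(i)] For all $x\ge0$,
\[
\big|\log\Prob(\psi_N^*>x)-\log u_0(x)\big|\le C\big(1+x^2/n^2\big).
\]
\item[(ii)] For every $\eps>0$ there are $C_\eps,\delta>0$ such that, for $0\le x\le\delta n$,
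\[
C_\eps^{-1}e^{-(2/\bs(0)+\eps)x}\le\Prob(\psi_N^*>m_N+x)\le C_\eps e^{-(2/\bs(0)-\eps)x}.
\]
The upper bound holds for all $x\geq0$.
\item[(iii)] For $0\le x\le cn$,
\[
\exp\big(-Ce^{Cx}\big)\le\Prob(\psi_N^*\le m_N-x)\le C\exp\big(-e^{cx}\big).
\]
\end{enumerate}
\end{thm}

Part (i) gives the right tail up to a multiplicative constant for all $x=O(\log N)$. Since $0\le m_N\le Cn$ and $\psi_N^*\ge0$, parts (ii) and (iii) have the following consequence.

\begin{cor}
For every admissible profile, $\{\psi_N^*-m_N\}_N$ is tight and $\E\psi_N^*=m_N+O(1)$.
\end{cor}

We next compute $m_N$. For a step profile, let $\bs$ take the values $\bs_1>\dots>\bs_M>0$ on the intervals $[\lambda^{j-1},\lambda^j)$, where $0=\lambda^0<\dots<\lambda^M=\lambda_*$. Put
\[
l_j=\one_{\{\sigma(\lambda^{j-1})=\bs_j\}},\qquad r_j=\one_{\{\sigma(\lambda^j-)=\bs_j\}},\qquad w_j=1+l_j+r_j,
\]
\[
\mu_N=\sum_{j=1}^M\Big(2\bs_j(\lambda^j-\lambda^{j-1})\log N-\frac{w_j\bs_j}{4}\log\log N\Big).
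\]

\begin{thm}\label{thm:step}
For every non-zero step profile, $m_N=\mu_N+O(1)$ and, for $0\le x\le\sqrt{\log N}$,
\[
c(1+l_1x)e^{-2x/\bs_1}\le\Prob(\psi_N^*>\mu_N+x)\le C(1+l_1x)e^{-2x/\bs_1}.
\]
\end{thm}

Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function. Let $\bs'$ be the almost everywhere defined derivative of $\bs$.

\begin{thm}\label{thm:airy}
For every admissible profile,
\[
m_N=2\log N\int_0^{\lambda_*}\bs\,\dd s-\Big(\frac{\alpha}{2^{2/3}}\int_0^{\lambda_*}\bs^{1/3}|\bs'|^{2/3}\,\dd s+o(1)\Big)(\log N)^{1/3}.
\]
\end{thm}

By Theorem \ref{thm:main}(i), tail estimates for BBM carry over to the field. For example, suppose that
\begin{equation}\label{eq:smooth}
\sigma\in C^2([0,1]),\qquad\sigma(1)>0,\qquad\sup\sigma'<0.
\end{equation}
Let $M_T$ be the maximum at time $T$ of binary BBM with branching rate $1/2$ and variance $\sigma^2(t/T)$. Maillard and Zeitouni \cite[Theorem 1.1, Proposition 3.1]{MZ} show that $M_T$ is tight around
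\[
T\int_0^1\sigma-2^{-1/3}\alpha T^{1/3}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}-\sigma(1)\log T,
\]
and exceeds this value by $y\in[1,T^{1/3}]$ with probability of order $ye^{-y/\sigma(0)}$. Our BBM has maximum $\frac12M_{4n}$, so we obtain the following.

\begin{cor}
Under \eqref{eq:smooth},
\[
\E\psi_N^*=2\log N\int_0^1\sigma-\frac{\alpha(\log N)^{1/3}}{2^{2/3}}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}-\frac{\sigma(1)}2\log\log N+O(1),
\]
and $\Prob(\psi_N^*>m_N+x)$ is of order $(1+x)e^{-2x/\sigma(0)}$ for $0\le x\le\frac12(\log N)^{1/3}$.
\end{cor}

\begin{rem}
We do not prove convergence in law, and the constants in the two bounds of Theorem \ref{thm:main}(iii) do not match. Profiles such as $\sigma(s)=1-s$ are not covered. However, the condition $\sigma(\lambda_*-)>0$ cannot simply be dropped from Theorem \ref{thm:main}; see Remark \ref{rem:counter}.
\end{rem}

\subsection{Overview of related results}
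For $\sigma\equiv1$, the leading order is due to Bolthausen, Deuschel and Giacomin \cite{BDG}, tightness to Bramson and Zeitouni \cite{BZ}, and convergence in law to Bramson, Ding and Zeitouni \cite{BDZ}. Ding \cite{Ding} proved that the left tail is doubly exponential.

The closest earlier result is \cite[Theorem 2.1]{Fels}. It concerns step profiles such that, inside each interval $(\lambda^{j-1},\lambda^j)$, either $\I\equiv\hat\I$ or $\I<\hat\I$. For these it gives the estimates of Theorem \ref{thm:step}, and the bound $Ce^{-cx}$ on the left tail for $x\le(\log\log N)^{2/3}$. The weights $w_j$ for general step profiles, and a correction of order $(\log N)^{1/3}$ for decreasing profiles, were conjectured in \cite[Remark 2.3]{Fels}. When $\I(s)<s\I(1)$ on $(0,1)$, and under regularity assumptions at the endpoints, Fels and Hartung \cite{FH1,FH2} proved convergence of the maximum and of the extremal process. Recently Xie \cite{Xie} proved tightness for a different family of fields, whose variance decays as a power of the scale index.

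On trees, step profiles were treated by Fang and Zeitouni \cite{FZ1}, Ouimet \cite{Ouimet} and, in general, Mallein \cite{Mal1}. Tightness around the median for a large class of BRWs is due to Fang \cite{Fang}. The cube root correction was found in \cite{FZ2} and made precise for smooth decreasing profiles in \cite{NRR,MZ}. Mallein \cite{Mal2} proved the BRW analogue of Theorem \ref{thm:airy} for non-monotone environments. In our notation, he assumes that the environment is $C^1$ in time, that $1/\bs$ is absolutely continuous with Riemann integrable derivative, and that the set $\{\I=\hat\I\}$ is Jordan measurable. Theorem \ref{thm:airy} needs none of these assumptions.

\subsection{Idea of proof}
As in \cite{BZ,DZ,Fels}, Slepian's lemma places $\psi$ between a BRW and a sum of independent fields of finite range. The usual next step is to estimate both maxima by means of a barrier adapted to the profile. We avoid barriers at this stage by showing that both tails are comparable to the solution of one recursion, a discretisation of \eqref{eq:kpp}. For the lower bound, the recursion itself provides the weights of a second moment computation. This is modelled on Lyons's capacity estimate for percolation on trees \cite{Lyons}; see also \cite{Marchal}. The exponential decay of the right tail comes from gradient estimates for \eqref{eq:kpp}. The left tail uses boxes near the boundary, as in \cite{Ding}. What remains is the one-dimensional problem of locating $m_N$.

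\medskip
\textit{Outline of the paper:} Section \ref{sec:aux} contains the estimates for \eqref{eq:kpp} and states the covariance estimates. We prove Theorem \ref{thm:main} in Section \ref{sec:tails}, and Theorems \ref{thm:step} and \ref{thm:airy} in Section \ref{sec:sub}. Appendix \ref{app:A} lists the Gaussian inequalities that we use. The covariance estimates are proved in Appendix \ref{app:B}.

\section{Auxiliary processes and covariance estimates}\label{sec:aux}
We write $P_a$ for convolution with the law $\mathcal N(0,a)$, $\bar\Phi$ for the standard Gaussian tail, and $\sigma_{\max}=\sup\sigma$. For $t\ge n_*$ we have $u_t=\one_{(-\infty,0)}$. By admissibility there is $\eta>0$ with $\sigma\ge\eta$ on $[\lambda_*-2\eta,\lambda_*)$. Hence, for $t<n_*$, the function $u_t$ is smooth and takes values in $(0,1)$.

\subsection{A recursion}
Let
\[
F_r(p)=\frac{e^{2r}p}{1+(e^{2r}-1)p},\qquad F(p)=F_{\log2}(p)=\frac{4p}{1+3p}.
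\]
Put $t_k=k\log2$, $K=\lceil n_*/\log2\rceil$ and $a_k=A(t_{k-1},t_k)$. Define
\begin{equation}\label{eq:rec}
q_K=\one_{(-\infty,0)},\qquad q_{k-1}=P_{a_k}F(q_k),\quad 1\le k\le K.
\end{equation}

\begin{lemma}\label{lem:split}
For $0\le t\le t'$,
\begin{equation}\label{eq:split}
P_{A(t,t')}F_{t'-t}(u_{t'})\le u_t\le F_{t'-t}\big(P_{A(t,t')}u_{t'}\big).
\end{equation}
Consequently, $q_k\le u_{t_k}\le F(q_k)\le4q_k$ for $0\le k\le K$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_Z$ be the positions at time $t'$ in the BBM started at time $t$. Then $1-u_t(x)=\E\prod_i(1-u_{t'}(x-X_i))$. Condition on the genealogy. By H\"older's inequality, the expectation of the product is at most $P_{A(t,t')}[(1-u_{t'})^Z](x)$. By Harris's inequality, it is at least $(1-P_{A(t,t')}u_{t'}(x))^Z$. Since $Z$ is geometric with mean $e^{2(t'-t)}$, we have $1-\E(1-p)^Z=F_{t'-t}(p)$. This gives \eqref{eq:split}. The last claim follows by downward induction on $k$.
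\end{proof}

\subsection{Gradient estimates}
Set $\ell_t=-\log u_t$ and $h_t=\partial_x\ell_t\ge0$. Part (i) of the next lemma is of the type introduced by Hamilton \cite{Ham} for the heat equation.

\begin{lemma}\label{lem:grad}
Let $0\le t<n_*$.
\begin{enumerate}
\item[(i)] For $t<t'\le n$, we have $A(t,t')h_t^2\le2\ell_t+4(t'-t)$.
\item[(ii)] We have $h_t\ge(1-\sqrt{u_t})/\sigma_{\max}$.
\item[(iii)] For every $0<\theta<2/\bs(0)$ there are $a,\beta_0>0$, independent of $N$, such that $h_0\ge\theta(1-\beta_0u_0^a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat the terminal condition $(1+e^{x/\eps})^{-1}$ for small $\eps$, because the integrated forms of the inequalities pass to the limit $\eps\to0$. With this terminal condition, the comparison principle applied to the equations for $\partial_x^ju$ shows that $h$ and its spatial derivatives are bounded.

Let $B$ be a Brownian motion with variance rate $\dot A$. Let $Z$ solve $\dd Z=-\dot A\,h(Z)\,\dd t+\dd B$, started at time $t$ from $x$. By \eqref{eq:kpp} and It\^o's formula, along $Z$,
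\begin{equation}\label{eq:ito}
\dd\ell=\big(2(1-u)-\tfrac12\dot Ah^2\big)\dd t+h\,\dd B,\qquad \dd h=2uh\,\dd t+\partial_xh\,\dd B.
\end{equation}
Thus $h$ is a non-negative submartingale, and $\E h_s(Z_s)^2\ge h_t(x)^2$ for $s\ge t$. Therefore
\[
0\le\E\ell_{t'}(Z_{t'})\le\ell_t(x)+2(t'-t)-\tfrac12A(t,t')h_t(x)^2,
\]
which is (i).

Next let $a\in(0,1)$, $\theta>0$, and let $\beta\ge1$ be a function of time. Put $y=\beta u^a$ and $z=h-\theta(1-y)$. At time $n$ we have $h=(1-u)/\eps$, so $z\ge0$ for small $\eps$. By \eqref{eq:ito}, the drift of $z$ along $Z$ is
\begin{equation}\label{eq:drift}
2uh+\theta y\big(\dot\beta/\beta-2a(1-u)+\tfrac12a(1+a)\dot Ah^2\big).
\end{equation}
Suppose that \eqref{eq:drift} is non-positive whenever $z<0$. Stopping at the first time at which $z\ge0$ then shows that $z$ cannot start from a negative value. We check this condition twice, using that $z<0$ means $0\le h<\theta(1-y)$.

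For (ii), take $a=1/2$, $\beta=1$ and $\theta=1/\sigma_{\max}$. Then $u=y^2$, and \eqref{eq:drift} is at most $-\frac58\theta y(1-y)^2$ when $z<0$.

For (iii), choose $a,\delta>0$ with $(1+a)\theta^2\bs(0)^2\le4-2\delta$, and set
\[
\beta(t)=\beta_0\exp\big(a(2-\delta)t-\tfrac12a(1+a)\theta^2A(t)\big).
\]
Since $A(t)\le\bs(0)^2t$, we have $\beta\ge\beta_0$. If $z<0$, then $y<1$ and $u\le y\beta_0^{-1/a}$. So \eqref{eq:drift} is at most $\theta y(4\beta_0^{-1/a}-a\delta)$, which is negative for large $\beta_0$.
\end{proof}

\begin{cor}\label{cor:front}
Let $0\le t\le n_*/2$.
\begin{enumerate}
\item[(i)] We have $0\le m(t)\le Cn$, and $u_t(m(t)+y)\le Ce^{-cy}$ for all $y\in\mathbb R$.
\item[(ii)] We have $h_t(x)\le C(1+x_+/n)$ for all $x\in\mathbb R$.
\item[(iii)] If $t\ge2$, then $ct-C\le m_N-m(t)\le Ct$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $cn\le A(t,n)\le Cn$. By \eqref{eq:split}, the ratio $u_t(x)/\bar\Phi(x/\sqrt{A(t,n)})$ lies in $[1,e^{2n}]$. This gives the bounds on $m(t)$, and also $\ell_t(x)\le C(1+x_+^2/n)$. The rest of (i) follows from Lemma \ref{lem:grad}(ii), and (ii) follows from Lemma \ref{lem:grad}(i) with $t'=n$.

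By \eqref{eq:split} and (i), $u_0(m(t)+y)\le e^{2t}P_{A(t)}u_t(m(t)+y)\le Ce^{Ct-cy}$. This is the upper bound in (iii). By (ii), $u_t(m(t)+ct)\ge e^{-t}/2$ for small $c$, and $F_t(e^{-t}/2)\ge3/4$ for $t\geq2$. Hence \eqref{eq:split} gives $u_0(m(t)+ct-C\sqrt t)>1/2$, and the lower bound follows.
\end{proof}

\subsection{Covariance estimates}
Set
\[
L=N^{1-\lambda_*},\qquad\tau(v,w)=n-\log(\|v-w\|\vee1),\qquad\tau(w)=n-\log d(w).
\]

\begin{lemma}\label{lem:cov}
Let $v,v',w\in V_N^o$.
\begin{enumerate}
\item[(i)] $\E\psi_v\psi_w=\big[A(\tau(v,w))-A(\tau(w))\big]_++O(1)$.
\item[(ii)] If $d(v),d(w)\le d$ and $\|v-w\|\ge4d$, then $|\E\psi_v\psi_w|\le C(d/\|v-w\|)^{1/2}$.
\item[(iii)] If $\lambda_*<1$ and $\|v-v'\|\le L$, then $|\E(\psi_v-\psi_{v'})\psi_w|\le C(\|v-v'\|/L)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

We absorb the error in (i) by shifting the scales by a large integer $\kappa$ and multiplying the variance by $1\pm\kappa/n$. This rests on the following inequality. There is $c>0$, independent of $\kappa$, such that for large $n$
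\begin{equation}\label{eq:absorb}
A(t-\kappa/2,t)+\frac\kappa nA(t,n)\ge c\kappa\qquad\text{for all }t\le n_*.
\end{equation}
Indeed, the first term is at least $\eta^2\kappa/2$ if $t\ge n_*-\eta n$. Otherwise, the second term is at least $\eta^3\kappa$.

\section{Tail estimates and tightness}\label{sec:tails}
In this section, squares are identified with their intersections with $V_N^o$. We write
\[
\Delta_\pm(v,w)=\E(\psi_v-\psi_w)^2\pm|\Var\psi_v-\Var\psi_w|.
\]
Thus $\Delta_+/2$ is the larger, and $\Delta_-/2$ the smaller, of the numbers $\Var\psi_v-\E\psi_v\psi_w$ and $\Var\psi_w-\E\psi_v\psi_w$. We first bound the right tail from above.

\begin{prop}\label{prop:upper}
Let $t=t_k\in[0,n_*/2]$. One can partition $V_N^o$ into at most $Ce^{2t}$ sets $D$ such that, for all $x\ge0$,
\[
\Prob\Big(\max_{v\in D}\psi_v>x\Big)\le16\,(P_{A(t)}u_t)\big(x-C(1+x/n)\big).
\]
\end{prop}
\begin{proof}
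Fix a large integer $\kappa$. For $0\le j\le K$, partition $[0,2^KL)^2\supset V_N^o$ into $4^j$ half-open squares of side $2^{K-j}L$. We call them the squares of level $j$, and write $D_j(v)$ for the one containing $v$. Put $a=A(t_{K-\kappa},n)$, so that $a\geq c\kappa$, and define
\[
Y_v=\sum_{i=1}^{K-\kappa}X_{i,D_{i+\kappa}(v)}+\zeta_v^{D_K(v)}.
\]
Here $X_{i,D}\sim\mathcal N(0,a_i)$, each $\zeta^D$ is a centred Gaussian field with covariance $a\exp(-(\|v-w\|_2/L)^{1/2})$, and all of these are independent. The local fields $\zeta^D$ play the same role as those in \cite{Acosta}.

We claim that Lemma \ref{lem:compare}(a) applies to $\psi$ and $\sqrt{1+\kappa/n}\,Y$ if $\kappa$ is large. First, $\Var\psi_v\le A(n)+C\le(1+\kappa/n)\Var Y_v$. Now let $v\ne w$, and let $j$ be the last level at which they lie in the same square. If $j<K$, then $\tau(v,w)\ge t_{j-1}$. By Lemma \ref{lem:cov}(i) and \eqref{eq:absorb},
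\[
\tfrac12\Delta_+(v,w)\le A(t_{j-1},n)+C\le(1+\kappa/n)A(t_{j-\kappa},n)=\tfrac12(1+\kappa/n)\E(Y_v-Y_w)^2.
\]
The case $j=K$ occurs only if $\lambda_*<1$. Then Lemma \ref{lem:cov}(iii) gives $\Delta_+(v,w)\le C(\|v-w\|/L)^{1/2}$, while $\E(Y_v-Y_w)^2\ge c\kappa(\|v-w\|/L)^{1/2}$. This proves the claim. From now on $\kappa$ is fixed.

Let $b_j(y)$ be the supremum, over the squares $D$ of level $j+\kappa$, of the probability that $\max_{v\in D}(Y_v-\sum_{i\le j}X_{i,D_{i+\kappa}(v)})$ exceeds $y$. By Dudley's entropy bound, the median of $\max_D\zeta^D$ is at most a constant $C_0$. So Theorem \ref{thm:borell} and Lemma \ref{lem:split} give
\[
b_{K-\kappa}(y)\le2\bar\Phi\big((y-C_0)/\sqrt a\big)\le2u_{t_{K-\kappa}}(y-C_0)\le2F(q_{K-\kappa})(y-C_0).
\]
For $p\in[0,1]$ we have $1-(1-p)^4\le2F(p/2)$, because
\[
(4-6p+4p^2-p^3)(1+\tfrac32p)=4-5p^2+5p^3-\tfrac32p^4\le4.
\]
Hence $b_{j-1}\le1-(1-P_{a_j}b_j)^4\le2F(\frac12P_{a_j}b_j)$. By \eqref{eq:rec} and induction,
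\[
b_j(y)\le2F(q_j)(y-C_0)\le8u_{t_j}(y-C_0),\qquad 0\le j\le K-\kappa.
\]
For a square $D$ of level $k+\kappa$, this yields $\Prob(\max_DY>y)\le8(P_{A(t)}u_t)(y-C_0)$. Lemma \ref{lem:compare}(a), applied on $D$, completes the proof.
\end{proof}

We turn to the matching lower bound.

\begin{prop}\label{prop:lower}
Let $t=t_k\in[0,n_*/2]$ and $R=2^{-k-2}N$. Let $D\subset[0,N]^2$ be a square of side $R$ on which $R\le d(v)\le2R$. Then, for all $x\ge0$,
\[
\Prob\Big(\max_{v\in D}\psi_v>(1-C/n)x\Big)\ge c\,u_t(x).
\]
\end{prop}
\begin{proof}
Fix a large integer $\kappa$, and let $\Gamma=D\cap\lceil2^\kappa L\rceil\mathbb Z^2$ and $R_j=2^{\kappa-j}N$. Let $S^j$, $k<j\le K$, be independent centred Gaussian fields with
\[
\E S_v^jS_w^j=a_j\big(1-|v_1-w_1|/R_j\big)_+\big(1-|v_2-w_2|/R_j\big)_+.
\]
Their sum $S$ is a version of the modified BRW of \cite{BZ}. For distinct $v,w\in\Gamma$, put $\tau=\tau(v,w)$ and $\tau'=\tau+\kappa\log2$. Then $t\le\tau\le\tau'\le n_*$ and
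\[
\tfrac12\E(S_v-S_w)^2\le\sum_ja_j\min\big(1,2e^{t_j-\tau'}\big)\le A(\tau',n)+C.
\]
Since $\tau(v)=t+O(1)$ on $D$, Lemma \ref{lem:cov}(i) gives $\frac12\Delta_-(v,w)\ge A(\tau,n)-C$ and $\Var\psi_v\ge A(t,n)-C$. These constants do not depend on $\kappa$. By \eqref{eq:absorb} at time $\tau'$, and since $\Var S_v=A(t,n)\geq cn$, Lemma \ref{lem:compare}(b) applies on $\Gamma$ to $\psi$ and $\sqrt{1-\kappa/n}\,S$ once $\kappa$ is large. In view of Lemma \ref{lem:split}, it remains to show that
\begin{equation}\label{eq:cap}
\Prob\Big(\max_{v\in\Gamma}S_v>x\Big)\ge c\,q_k(x).
\end{equation}

For $v\in\Gamma$ and $k\le j\le K$, define
\[
p_j^v=q_j\Big(x-\sum_{i=k+1}^jS_v^i\Big),\qquad W_j^v=p_j^v\prod_{i=k+1}^j\frac4{1+3p_i^v}.
\]
Let $\mathcal F_j$ be generated by the fields $S^i$ with $i\le j$. By \eqref{eq:rec}, $\E[F(p_j^v)\mid\mathcal F_{j-1}]=p^v_{j-1}$. Hence $W^v$ is a non-negative martingale with $W_k^v=q_k(x)$. Its final value $W_K^v$ vanishes unless $S_v>x$. Moreover, $\E(W_j^v)^2=\E W_K^vW_j^v$, so that
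\begin{equation}\label{eq:energy}
\sum_{j=k}^K4^{k-j}\E(W_j^v)^2=q_k(x)^2+\E\Big[W_K^v\sum_{j=k+1}^Kp_j^v\prod_{i=k+1}^j\frac1{1+3p_i^v}\Big]\le\frac43q_k(x).
\end{equation}
In the last step we used that the inner sum telescopes to $\frac13\big(1-\prod_i(1+3p_i^v)^{-1}\big)$.

For $v,w\in\Gamma$, let $j\in[k,K]$ be the largest index with $R_j>\|v-w\|$. The variables $S_v^i$ and $S_w^i$ are independent for $i>j$. By conditioning on $\mathcal F_j$ and the Cauchy--Schwarz inequality,
\[
\E W_K^vW_K^w=\E W_j^vW_j^w\le\E(W_j^v)^2,
\]
and the right side does not depend on $v$. The proportion of pairs with a given index $j$ is at most $C4^{k-j}$. Thus $W=|\Gamma|^{-1}\sum_vW_K^v$ satisfies $\E W=q_k(x)$ and, by \eqref{eq:energy}, $\E W^2\le Cq_k(x)$. Now \eqref{eq:cap} follows from $\Prob(W>0)\ge(\E W)^2/\E W^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $t=0$ in both propositions, with $D=[N/4,N/2]^2$ in the second. For $x\ge0$ this gives
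\begin{equation}\label{eq:sandwich}
c\,u_0(x+Cx/n)\le\Prob(\psi_N^*>x)\le C\,u_0\big(x-C(1+x/n)\big).
\end{equation}
The claim follows from Corollary \ref{cor:front}(ii).

(ii) By Corollary \ref{cor:front}(i) and Lemma \ref{lem:grad}(iii), $h_0\ge2/\bs(0)-\eps/2$ to the right of $m_N+C_\eps$. With \eqref{eq:sandwich}, this gives the upper bound. For the lower bound, choose $s>0$ with $2\sqrt{s/\I(s)}<2/\bs(0)+\eps/2$. By Corollary \ref{cor:front}(ii), $\ell_0(m_N+x)\le\log2+Cx$ for $0\le x\le n$. Lemma \ref{lem:grad}(i) with $t'=sn$ then shows that $h_0\le2/\bs(0)+\eps$ on $[m_N,m_N+\delta n]$ for small $\delta$. We conclude by (i).

(iii) Let $t=t_k\le n_*/2$ be large. Put $R=2^{-k-2}N$, $J=\lfloor e^{t/2}\rfloor$ and
\[
D_i=\Big(\frac N4+\frac{iN}{2J},R\Big)+[0,R]^2,\qquad0\le i<J.
\]
Let $y=(1-C/n)m(t)$. By Proposition \ref{prop:lower}, $\Prob(\max_{D_i}\psi>y)\ge c$, and by Corollary \ref{cor:front}, $y\ge m_N-Ct$. The squares are at mutual distance at least $Re^{t/2}$. So, by Lemma \ref{lem:cov}(ii), covariances between different squares are at most $\eps=Ce^{-t/4}$.

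Let $\psi'$ have the law of $\psi$ on each $D_i$, independently for different $i$. Let $X,X_0,\dots,X_{J-1}$ be independent standard Gaussians. The field equal to $\psi_v+\sqrt\eps X_i$ on $D_i$ has the same variances as $\psi'_v+\sqrt\eps X$, and its covariances are not larger. By Slepian's lemma,
\[
\Prob(\psi_N^*\le y-2)\le\Prob(\max\psi'\le y)+(J+1)\bar\Phi(\eps^{-1/2})\le(1-c)^J+(J+1)\bar\Phi(ce^{t/8}).
\]
Taking $t$ to be a small multiple of $x$, up to rounding, proves the upper bound.

For the lower bound, take $t=t_k$ within $\log 2$ of $C_1(1+x)$, where $C_1$ is large. This is possible for $x\le cn$. By Corollary \ref{cor:front}(iii), $m_N-x\ge m(t)+ct\ge0$. For each set $D$ of Proposition \ref{prop:upper}, Corollary \ref{cor:front}(i) and a Gaussian tail bound give
\[
\Prob\Big(\max_D|\psi|>m_N-x\Big)\le32(P_{A(t)}u_t)(m(t)+ct/2)\le Ce^{-c't}\le\tfrac12.
\]
There are at most $Ce^{2t}$ such sets, so Theorem \ref{thm:royen} yields $\Prob(\psi_N^*\le m_N-x)\ge2^{-Ce^{2t}}$.
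\end{proof}

\begin{rem}\label{rem:counter}
Bounded variation alone is not enough for Theorem \ref{thm:main}. Let $\sigma=\one_{[0,1/2)}+\sum_i2^{-i}\one_{J_i}$, where $J_i$ is a short interval around $1-\log2/\log N_i$, and $N_i$ and $J_i$ are chosen inductively. Let $\sigma^{(i)}$ be the step profile obtained by keeping only the terms with index less than $i$. Write $1-\delta$ for its value of $\lambda_*$, and $\psi^{(i)}$ for its field.

For $N=N_i$ we have $\psi=\psi^{(i)}+2^{-i}\chi$, where $\chi_v$ is the increment of $\phi_v(\cdot)$ when $[v]_s$ shrinks from a $3\times3$ box to a point. Away from the boundary, $\chi$ has constant positive variance and finite range. Hence, with high probability, every vertex is within distance $N^{\delta/2}$ of one where $\chi\ge c\sqrt{\delta n}$. By Lemma \ref{lem:cov}(iii) and a union bound, $\psi^{(i)}$ varies by $o(1)$ over such distances. If $N_i$ is large, Theorem \ref{thm:main} for $\sigma^{(i)}$ therefore gives $\psi_N^*\ge m_N(\sigma^{(i)})+i$ with probability at least $1-1/i$. On the other hand, $m_N(\sigma)\le m_N(\sigma^{(i)})+1$ if the intervals $J_j$, $j\ge i$, are short enough. So $\psi_N^*-m_N$ is not tight.
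\end{rem}

\section{The sub-leading order}\label{sec:sub}
This section concerns only equation \eqref{eq:kpp}. We write the proofs for $\lambda_*=1$; in general, one replaces the terminal time $n$ by $n_*$. By admissibility, $\bs$ is then bounded away from zero. Put
\[
\vartheta=2/\bs,\quad\vartheta(1)=\vartheta(1-),\qquad\theta_t=\vartheta(t/n),\qquad g(t)=n(\hat\I-\I)(t/n)\ge0.
\]
The function $\theta$ is non-decreasing, and $g$ vanishes at $0$, at $n$ and on the support of $\dd\theta$. Integration by parts therefore gives
\[
\int_0^n\theta\,\dd A=2n\int_0^1\bs,\qquad2(t'-t)-\frac12\int_t^{t'}\theta^2\dd A=\frac12\big[\theta^2g\big]_t^{t'}.
\]
Define
\[
U_t(y)=u_t\Big(y+\int_t^n\theta\,\dd A\Big),\qquad H_t(y)=e^{\theta_ty+\theta_t^2g(t)/2}\,U_t(y).
\]
Under $\Prob_{t,y}$, let $B$ be a Brownian motion with variance rate $\dot A$, started from $y$ at time $t$. As in \cite{Bramson}, we apply the Feynman--Kac formula to \eqref{eq:kpp}, with potential $2(1-u)$. We then use Girsanov's theorem to add the drift $-\theta\dot A$, and integrate $\int\theta\,\dd B$ by parts. For every stopping time $\rho\in[t,n]$, this gives
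\begin{equation}\label{eq:FK}
H_t(y)=\E_{t,y}\Big[H_\rho(B_\rho)\exp\Big(-\int_{(t,\rho]}B_s\,\dd\theta_s-2\int_t^\rho U_s(B_s)\,\dd s\Big)\Big].
\end{equation}

\subsection{Step profiles}
\begin{lemma}\label{lem:ends}
Fix $\theta,c_0>0$. Let $B$ be a Brownian motion on $[0,T]$, started at $z\in[1,2\sqrt n]$, with variance rate at most $\sigma_{\max}^2$ and total variance of order $n$. Let $J\subset[\sqrt n,3\sqrt n]$ be an interval of length $\sqrt n$. For a large constant $R$,
\[
\Prob\Big(B_T\in J,\ \int_0^Te^{-\theta B_t-c_0t}\dd t\le R\Big)\ge c.
\]
If the variance rate is a fixed positive constant, then also
\[
\Prob\Big(B_T\in J,\ \min B>0,\ \int_0^T(1+B_t)e^{-\theta B_t}\dd t\le R\Big)\ge\frac{cz}{\sqrt n}.
\]
\end{lemma}
\begin{proof}
The first bound holds because $\Prob(B_T\in J)\ge c$ and $\sup_t(-\theta B_t-c_0t/2)$ has a uniformly exponential upper tail. On $\{\min B>0\}$, the law of $B$ has density $z/B_T$ with respect to that of a three-dimensional Bessel process. The Bessel process ends in $J$ with probability at least $c$. By the formula for the Green function of $\mathbb R^3$, the expectation of the integral under its law is bounded uniformly in $z$. The second bound now follows from Markov's inequality.
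\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
We treat the intervals $[S,S']=[\lambda^{j-1}n,\lambda^jn]$ one at a time, from $j=M$ down to $j=1$. Write $\theta=2/\bs_j$, and drop the index from $l_j,r_j,w_j$. Translate the variable $y$ so that its origin is at $-\frac14\sum_{i>j}w_i\bs_i\log n$. The induction hypothesis is that, for some $\theta'>\theta$,
\begin{equation}\label{eq:ind}
c\,\one_{\{y<0\}}\le U_{S'}(y)\le Ce^{-\theta'y},\qquad y\in\mathbb R.
\end{equation}
It is trivial for $j=M$. With $z=y+\frac w{2\theta}\log n$, we show that
\begin{equation}\label{eq:goal}
\begin{aligned}
U_S(y)&\le C(1+lz_+)e^{-\theta z}&&\text{for all }z,\\
U_S(y)&\ge c(1+lz)e^{-\theta z}&&\text{for }1\le z\le2\sqrt n.
\end{aligned}
\end{equation}
As $2/\bs_{j-1}<\theta$, this implies \eqref{eq:ind} for the next interval. For $j=1$ it gives the claimed estimates for $u_0(\mu_N+x)$. The theorem then follows from Corollary \ref{cor:front}(i) and Theorem \ref{thm:main}(i).

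Define $H$ on all of $[S,S']$ with the constant $\theta$. Then \eqref{eq:FK} holds there without the integral against $\dd\theta$. By \eqref{eq:ind}, $H_{S'}(y)\le Ce^{-c|y|}$. Hence $H_t\le C$, and $\int H_t\,\dd y$ is bounded and non-decreasing in $t$. For a small $\delta>0$, choose $S<S_0<S_1<S_2<S'$ with
\[
2A(S,S_0)=A(S,S_1)=A(S_2,S')=\delta n.
\]
On $[S,S_1]$ we have $g\equiv0$ if $l=1$, and $g(t)\ge c(t-S)$ if $l=0$. On $[S_2,S']$ we have $g\equiv0$ if $r=1$, and $g(t)\ge c(S'-t)$ if $r=0$. Wherever $g=0$, we have $H_t(y)\le e^{\theta y}$.

\emph{Upper bound.} We use absorbing barriers, in the spirit of \cite{HNRR}. First we show that
\begin{equation}\label{eq:mass}
\int H_{S_2}(y)\,\dd y\le Cn^{-r/2}.
\end{equation}
Only the case $r=1$ needs a proof. Set $I(\tau)=\int H_{S'-\tau}\,\dd y$ and $I_b(\tau)=\int(y+b)_+H_{S'-\tau}\,\dd y$. In \eqref{eq:FK}, stop $B$ when it hits $-b$, where $H\le e^{-\theta b}$. The kernel of the killed Brownian motion is symmetric and preserves the function $y+b$. So, for $s\ge1$ and $\tau+s\le S'-S_2$,
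\[
I_b(\tau+s)\le I_b(\tau)+Cse^{-\theta b},\qquad I(\tau+s)\le Cs^{-1/2}I_b(\tau)+C\sqrt s\,e^{-\theta b}.
\]
Take $\tau_i=2^i-1$ and $b_i=2i/\theta$, and put $x_i=I_{b_i}(\tau_i)$. Since $I_{b_{i+1}}\le I_{b_i}+2I/\theta$, we get
\[
x_{i+1}\le(1+C2^{-i/2})x_i+C2^{-i/2}.
\]
Thus $x_i\le C$ and $I(\tau_{i+1})\le C2^{-i/2}$, which proves \eqref{eq:mass}.

Since $A(S_1,S_2)\ge cn$, it follows from \eqref{eq:mass} that $H_t\le Cn^{-(1+r)/2}$ on $[S,S_1]$. Suppose that $l=1$ and $t\le S_0$. Stop $B$ at time $S_1$ or when it enters $\{z\le0\}$, where $H\le n^{-w/2}$. This gives
\[
H_t(y)\le n^{-w/2}+Cn^{-(1+r)/2}z_+n^{-1/2}.
\]
For both values of $l$, we conclude that
\begin{equation}\label{eq:Ustart}
U_t(y)\le C(1+lz_+)e^{-\theta z-\theta^2g(t)/2},\qquad S\le t\le S_0.
\end{equation}
At $t=S$, this is the upper bound in \eqref{eq:goal}.

\emph{Lower bound.} We use \eqref{eq:FK} with $t=S$ and $\rho=S'$. We keep only those paths for which $B_{S_0},B_{S_2}\in[\sqrt n,2\sqrt n]$, $B_{S'}\in[-2,-1]$, and $\int U_t(B_t)\,\dd t$ is bounded by a large constant. Note that $H_{S'}\ge c$ on $[-2,-1]$. There are three contributions.

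On $[S,S_0]$, \eqref{eq:Ustart} and Lemma \ref{lem:ends} give a probability of at least $c(z/\sqrt n)^l$. On $[S_0,S_2]$ we require $B\ge\sqrt n/2$, so that $U\le Ce^{-\theta\sqrt n/2}$. The corresponding transition density between points of $[\sqrt n,2\sqrt n]$ is at least $c/\sqrt n$. On $[S_2,S']$ we use $U_t(y)\le Ce^{-\theta y-\theta^2g(t)/2}$. We integrate over $B_{S_2}$ with respect to Lebesgue measure and reverse time. Lemma \ref{lem:ends}, applied to the reversal of $B+3$, then gives a factor of at least $cn^{-r/2}$.

Altogether $H_S(y)\ge cz^ln^{-w/2}$, which is the lower bound in \eqref{eq:goal}.
\end{proof}

\subsection{General profiles}
For $\vartheta'(s)>0$, the lowest Dirichlet eigenvalue of $-\frac12\bs(s)^2\partial_y^2+\vartheta'(s)y$ on $(0,\infty)$ is
\[
\mathcal E(s)=\alpha\big(\tfrac12\bs(s)^2\vartheta'(s)^2\big)^{1/3}.
\]
We set $\mathcal E(s)=0$ if $\vartheta'(s)=0$. Let
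\[
\gamma(s)=\int_s^1\frac{\mathcal E}{\vartheta}=\frac{\alpha}{2^{2/3}}\int_s^1\bs^{1/3}|\bs'|^{2/3}.
\]
The next lemma uses blocks of length of order $n^{2/3}$, as in \cite{Mal2}.

\begin{lemma}\label{lem:airyup}
Let $\eps>0$. For large $n$, all $t\in[0,n]$ and all $y$,
\[
U_t(y)\le\exp\big(-\theta_t\big[y+n^{1/3}(\gamma(t/n)-\eps)\big]\big).
\]
\end{lemma}
\begin{proof}
Define $\beta(t)$ by $\sup_yH_t(y)=e^{-\theta_t\beta(t)}$, so that $\beta(n)=0$. It suffices to show that $\beta(t)\ge n^{1/3}(\gamma(t/n)-\eps)$. For $t<t'$, let
\[
Q(t,t')=\sup_y\E_{t,y}\Big[e^{-\int_{(t,t']}B\,\dd\theta};\ B_s\ge-\tfrac12\theta_sg(s)\text{ for all }s\in[t,t']\Big].
\]
Since $g=0$ on the support of $\dd\theta$, we have $Q\le1$, and $\theta g$ is continuous.

Put $b=\beta(t')+\theta_0^{-1}\log n$. In \eqref{eq:FK}, stop at time $t'$ or as soon as $B_s+b\le-\frac12\theta_sg(s)$. In the latter case $H_\rho(B_\rho)\le e^{-\theta_\rho b}$ and $-\int_{(t,\rho]}B\,\dd\theta\le b(\theta_\rho-\theta_t)$. Therefore
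\[
e^{-\theta_t\beta(t)}\le e^{-\theta_tb}+e^{b(\theta_{t'}-\theta_t)}e^{-\theta_{t'}\beta(t')}Q(t,t'),
\]
and so
\begin{equation}\label{eq:block}
\beta(t)\ge\beta(t')-\theta_t^{-1}\log\big(Q(t,t')+1/n\big)-C(\theta_{t'}-\theta_t)\log n.
\end{equation}
Divide $[0,n]$, starting from the right, into blocks of length $Tn^{2/3}$. If $sn$ lies in the complete block $[t,t']$, set
\[
f_n(s)=-(T\theta_t)^{-1}\log\big(Q(t,t')+1/n\big),
\]
and set $f_n=0$ on the incomplete block. Note that $f_n\ge-C/n$ for $T\geq1$. Summing \eqref{eq:block} over the blocks gives, uniformly in $t$,
\begin{equation}\label{eq:blocksum}
n^{-1/3}\beta(t)\ge\gamma(t/n)-\int_0^1(\mathcal E/\vartheta-f_n)_+\,\dd s-o(1).
\end{equation}

The derivative $\bs^2-\sigma^2$ of $\hat\I-\I$ has bounded variation. Hence $\hat\I-\I$ has a second order Taylor expansion almost everywhere, and this expansion vanishes at density points of $\{\I=\hat\I\}$. Thus, for almost every $s$ with $\vartheta'(s)>0$, the profile $\sigma$ is continuous at $s$, $\sigma(s)=\bs(s)$, and $(\hat\I-\I)(s')=o(|s'-s|^2)$.

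Fix such an $s$. On the block containing $sn$, rescale time by $n^{2/3}$ and space by $n^{1/3}$. Then $B$ converges to a Brownian motion $W$ with variance rate $\bs(s)^2$. The measure $n^{1/3}\dd\theta$ converges weakly to $\vartheta'(s)$ times Lebesgue measure on $[0,T]$, and the barrier converges uniformly to $0$. Along a subsequence, rescaled starting points that nearly attain the supremum in $Q$ converge in $[0,\infty]$, and the limit $\infty$ contributes zero. By bounded convergence,
\[
\limsup_{n\to\infty}Q\le\sup_{y\ge0}\E_y\Big[e^{-\vartheta'(s)\int_0^TW};\ \min_{[0,T]}W\ge0\Big]\le C_se^{-T\mathcal E(s)}.
\]
For the last step, note that the Feynman--Kac semigroup at time one maps $1$ into $L^2$ and $L^2$ into $L^\infty$, and use the spectral bound in between. Thus $\liminf_nf_n(s)\ge(\mathcal E(s)-T^{-1}\log C_s)/\vartheta(s)$. By dominated convergence, the integral in \eqref{eq:blocksum} tends to $0$ as $n\to\infty$ and then $T\to\infty$.
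\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Lemma \ref{lem:airyup} at $t=0$ gives $m_N\le2n\int_0^1\bs-(\gamma(0)-o(1))n^{1/3}$. For the lower bound, we integrate $\log H_t$ against a moving probability density. Fix $\eps>0$.

Let $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi^2=1$, and put $k_\varphi=\int\varphi'^2$ and $\mu_\varphi=\int y\varphi^2$. For $j\ge0$,
\begin{equation}\label{eq:opt}
\inf_{a>0}\Big(\frac{k_\varphi}{2a^2}+\mu_\varphi aj\Big)=\tfrac32k_\varphi^{1/3}\mu_\varphi^{2/3}j^{2/3}.
\end{equation}
By the Rayleigh principle, the infimum of $\frac32k_\varphi^{1/3}\mu_\varphi^{2/3}$ over $\varphi$ is $2^{-1/3}\alpha$. We claim that we can choose $\varphi$ and a smooth function $a>0$ on $[0,\I(1)]$ such that
\begin{equation}\label{eq:width}
\int_0^{\I(1)}\frac{k_\varphi}{2a(r)^2}\,\dd r+\mu_\varphi\int_{(0,1]}a(\I(s))\,\dd\vartheta(s)\le\int_0^1\mathcal E+\eps,
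\end{equation}
and such that $a\cdot\max\operatorname{supp}\varphi\le\eps$ at both endpoints.

To see this, let $\tilde\vartheta$ be the image of $\dd\vartheta$ under $\I$. It is also the image under the bi-Lipschitz map $\hat\I$. So its absolutely continuous part has density $j=\vartheta'(s)/\bs(s)^2$ at $r=\hat\I(s)$, and $2^{-1/3}\alpha\int j^{2/3}\dd r=\int\mathcal E$. Take a nearly optimal $\varphi$, and truncate the pointwise optimiser in \eqref{eq:opt} to $[\delta,1/\delta]$. Set it equal to $\delta$ on a null set that contains the endpoints and carries the singular part of $\tilde\vartheta$. Then approximate it in $L^1(\dd r+\tilde\vartheta+\delta_0+\delta_{\I(1)})$ by smooth functions with values in $[\delta,1/\delta]$. For small $\delta$ this proves the claim.

The function $\gamma$ is constant on each component of $\{\I<\hat\I\}$, so $\gamma=\gamma\circ\hat\I^{-1}\circ\I$. We may therefore choose a smooth function $b$ with $2\eps\le b(\I(s))+\gamma(s)\le3\eps$ for all $s$. Define
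\[
a_t=n^{1/3}a(A(t)/n),\qquad b_t=n^{1/3}b(A(t)/n),\qquad\pi_t(y)=\frac1{a_t}\varphi^2\Big(\frac{y-b_t}{a_t}\Big).
\]
Then $\partial_t\pi=-\dot A\,\partial_y(\mathsf v\pi)$, with a velocity $\mathsf v=O(n^{-2/3})$ on the support of $\pi$. On this support, $U_t\le\exp(-c\eps n^{1/3})$ by Lemma \ref{lem:airyup}.

Let $p=\partial_y\log H$ and $\Psi(t)=\int\pi_t\log H_t\,\dd y$ for $t<n$. The differential form of \eqref{eq:FK} is
\[
\dd\log H=y\,\dd\theta+\big(2U-\tfrac12\dot A(\partial_yp+p^2)\big)\dd t.
\]
Integrating by parts in $y$, we obtain
\[
\dd\Psi=(b_t+\mu_\varphi a_t)\,\dd\theta+\Big(\int\pi\Big[\Big(\mathsf v+\frac{\partial_y\pi}{2\pi}\Big)p-\frac{p^2}2\Big]\dd y\Big)\dd A+2\Big(\int\pi U\,\dd y\Big)\dd t.
\]
Maximising pointwise over $p$ bounds the coefficient of $\dd A$ by $k_\varphi/(2a_t^2)+O(1/n)$.

Let $t_*=n-\eps n^{1/3}$. The support of $\pi_{t_*}$ lies in $[0,5\eps n^{1/3}]$. Since $u_{t_*}(x)\ge\bar\Phi(x/\sqrt{A(t_*,n)})$, we get $\Psi(t_*)\ge-C\eps n^{1/3}$, with $C$ independent of $\eps$. We now integrate $\dd\Psi$ over $(0,t_*]$. Using \eqref{eq:width} and $\int_{(0,1]}\gamma\,\dd\vartheta=\int_0^1\mathcal E-\vartheta(0)\gamma(0)$, we find
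\[
\Psi(0)\ge-n^{1/3}\big(\vartheta(0)\gamma(0)+C\eps\big).
\]
Some $y$ in the support of $\pi_0$ satisfies $\log H_0(y)\ge\Psi(0)$. For this point, $0\le n^{-1/3}y+\gamma(0)\le4\eps$, and hence $U_0(y)\ge\exp(-C\eps n^{1/3})$. By Corollary \ref{cor:front}(i),
\[
m_N\ge2n\int_0^1\bs-(\gamma(0)+C\eps)n^{1/3}.\qedhere
\]
\end{proof}

\appendix
\section{Gaussian comparison}\label{app:A}
Let $X$ and $Y$ be centred Gaussian vectors with the same finite index set.

\begin{thm}[Slepian's lemma, see \cite{LT}]
If $\Var X_v=\Var Y_v$ and $\E X_vX_w\ge\E Y_vY_w$ for all $v,w$, then $\Prob(\max X>x)\le\Prob(\max Y>x)$ for all $x$.
\end{thm}

\begin{thm}[Borell's inequality, see \cite{LT}]\label{thm:borell}
If $\Var X_v\le a$ for all $v$ and $\mathsf m$ is a median of $\max X$, then $\Prob(\max X>\mathsf m+y)\le\bar\Phi(y/\sqrt a)$ for all $y\ge0$.
\end{thm}

\begin{thm}[Gaussian correlation inequality, \cite{Royen}]\label{thm:royen}
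If $E_1$ and $E_2$ are closed symmetric convex sets, then $\Prob(X\in E_1\cap E_2)\ge\Prob(X\in E_1)\Prob(X\in E_2)$.
\end{thm}

The following way of matching variances is taken from \cite{DZ}.

\begin{lemma}\label{lem:compare}
Suppose that $\Var Y_v=V$ for all $v$. Put
\[
\Delta_\pm(v,w)=\E(X_v-X_w)^2\pm|\Var X_v-\Var X_w|.
\]
\begin{enumerate}
\item[(a)] If $\Var X_v\le V$ and $\Delta_+(v,w)\le\E(Y_v-Y_w)^2$ for all $v,w$, then $\Prob(\max X>x)\le2\Prob(\max Y>x)$.
\item[(b)] If $\Var X_v\ge V$ and $\Delta_-(v,w)\ge\E(Y_v-Y_w)^2$ for all $v,w$, then $\Prob(\max X>x)\ge\frac12\Prob(\max Y>x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_v=|\Var X_v-V|^{1/2}$, so that $(b_v-b_w)^2\le|\Var X_v-\Var X_w|$. Let $Z$ be an independent standard Gaussian. Apply Slepian's lemma to $X+bZ$ and $Y$ in case (a), and to $Y+bZ$ and $X$ in case (b). Then restrict to the event $\{Z\ge0\}$.
\end{proof}

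\section{Covariance estimates}\label{app:B}
Write $\langle x\rangle=\|x\|\vee1$. Let $\Pi_U(v,\cdot)$ be the exit distribution from $U$ of the random walk started at $v$. We use the following facts from \cite[Chapters 4 and 8]{LL}. The potential kernel, in our normalisation, satisfies $\mathfrak a(0)=0$ and $\mathfrak a(x)=\log\|x\|_2+c_0+O(\|x\|^{-2})$. For a finite set $U$ and a half-plane $\mathbb H$ parallel to an axis,
\[
G_U(v,w)=\sum_z\Pi_U(v,z)\mathfrak a(z-w)-\mathfrak a(v-w),\qquad G_{\mathbb H}(v,w)=\mathfrak a(\bar v-w)-\mathfrak a(v-w),
\]
where $\bar v$ is the reflection of $v\in\mathbb H$ in the boundary line and $w\in\mathbb H$.

Let $U=[w]_s$ and $\varrho=r_s\wedge d(w)$. The set $U$ contains the open square of radius $\varrho$ around $w$. It is contained in a half-plane whose boundary is at distance $\lceil\varrho\rceil$ from $w$. Hence
\begin{equation}\label{eq:green}
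G_U(w,z)=\log_+\frac{\varrho}{\langle w-z\rangle}+O(1),\qquad G_U(w,z)\le C\log\Big(1+\frac{\varrho}{\langle w-z\rangle}\Big).
\end{equation}
Decomposing according to the last step and comparing with a half-plane gives $\Pi_U(w,z)\le C/r_s$ for $z\in V_N^o$. The exit points in $V_N^o$ lie on the boundary of a square of radius about $r_s$. So there are at most $Cr_s$ of them, and at most $Cj$ lie within distance $j\geq1$ of any given point. Since $\log(1+y)\le\sqrt y$, we get, for all $x\in\mathbb Z^2$ and $R>0$,
\begin{equation}\label{eq:sum}
\sum_{z\in V_N^o}\Pi_U(w,z)\log\Big(1+\frac R{\langle z-x\rangle}\Big)\le\frac C{r_s}\sum_{1\le j\le Cr_s}\sqrt{R/j}\le C\sqrt{R/r_s}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
By the Gibbs--Markov property, $\phi_v(s)=\sum_z\Pi_{[v]_s}(v,z)\phi_z$. Moreover, $\xi_v(s)=\phi_v-\phi_v(s)$ satisfies $\E\xi_v(s)\phi_z=G_{[v]_s}(v,z)$. Thus
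\begin{equation}\label{eq:xi}
\E\xi_v(s)\xi_w(s')=G_{[w]_{s'}}(w,v)-\sum_{z\in V_N^o}\Pi_{[v]_s}(v,z)G_{[w]_{s'}}(w,z).
\end{equation}
If $s\le s'$, then \eqref{eq:green} and \eqref{eq:sum} show that the sum lies between $0$ and $C\sqrt{(r_{s'}\wedge d(w))/r_s}\le C$.

(i) For $s\le s'$, it follows that
\begin{equation}\label{eq:xi2}
\E\xi_v(s)\xi_w(s')=\big(\tau(v,w)-\max\{ns,ns',\tau(w)\}\big)_++O(1).
\end{equation}
Because $|d(v)-d(w)|\le\|v-w\|$, replacing $\tau(w)$ by $\tau(v)$ changes the right side by at most $\log2$. So \eqref{eq:xi2} holds for all $s,s'$. Integrate it against the finite signed measure $\nu\otimes\nu$. The main term becomes the integral of $\nu([0,t/n])^2=\dot A(t)$ over $\{t:\tau(w)<t<\tau(v,w)\}$, as claimed.

(ii) By symmetry, we may assume that $s\le s'$. If $r_s<\|v-w\|/4$, both terms in \eqref{eq:xi} vanish. Otherwise, the first is at most $Cd/\|v-w\|$ and the second is at most $C\sqrt{d/\|v-w\|}$. Now integrate against $\nu\otimes\nu$.

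(iii) If $\lambda_*<1$, then $\nu$ has total mass zero and is supported on $[0,\lambda_*]$. Hence $\psi_v=-\int\phi_v(s)\,\nu(\dd s)$. Put $e=v'-v$ and $\omega=(\|e\|/L)^{1/2}$. It suffices to show that
\begin{equation}\label{eq:holder}
|\E(\phi_v(s)-\phi_{v'}(s))\phi_w(s')|\le C\omega\qquad\text{for }s,s'\le\lambda_*.
\end{equation}
Let $\mu$ be the restriction of $\Pi_{[w]_{s'}}(w,\cdot)$ to $V_N^o$, and define
\[
f(z)=\E\phi_z\phi_w(s')=\sum_y\mu(y)G_{V_N^o}(z,y),\qquad p(z)=\sum_y\mu(y)\mathfrak a(z-y).
\]
On $V_N^o$, the function $f$ is non-negative and superharmonic, and $f+p$ is harmonic. Outside $V_N^o$, $f$ vanishes. The expansion of $\mathfrak a$ gives
\[
|\mathfrak a(x)-\mathfrak a(x')|\le C\log\Big(1+\frac{\|x-x'\|}{\langle x\rangle\wedge\langle x'\rangle}\Big).
\]
Since $r_{s'}\ge L/2$, \eqref{eq:sum} yields $|p(z)-p(z')|\le C\omega$ whenever $\|z-z'\|\le2\|e\|$. If $z\in V_N^o$ and $d(z)\le\|e\|$, comparison with a half-plane then gives
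\begin{equation}\label{eq:bdry}
0\le f(z)\le p(\bar z)-p(z)\le C\omega.
\end{equation}
The function $(f+p)(z+e)-(f+p)(z)$ is harmonic on $\{z:z,z+e\in V_N^o\}$. Outside this set, it is at most $C\omega$ in modulus by \eqref{eq:bdry}. The maximum principle now shows that $|f(z+e)-f(z)|\le C\omega$ for all $z$.

Finally, $\E\phi_v(s)\phi_w(s')$ is the mean of $f$ at the exit point from $[v]_s$ of a walk started at $v$. Use the translate by $e$ of the same walk for $v'$, and run both until one of them exits. If both are then in $V_N^o$, they have exited simultaneously, and the two values of $f$ differ by at most $C\omega$. Otherwise, each is outside $V_N^o$ or within distance $\|e\|$ of its complement. By \eqref{eq:bdry} and superharmonicity, both conditional means then lie in $[0,C\omega]$. This proves \eqref{eq:holder}.
\end{proof}

\end{document}
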